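\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{gatelemma}{Gate Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathfrak{F}}}
\newcommand{\G}{{\mathfrak{G}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{Geometric Permutations of Disjoint Translates of a Convex Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that $n$ disjoint translates of a convex body in~$\R^d$ have
  $O(n^{d-2})$ geometric permutations, and that this is tight in every
  dimension. For $d\ge 3$ the previous bounds were $\Omega(n)$ and
  $O(n^{d-1})$. The order $n^{d-2}$ is attained by circular cylinders,
  by typical convex bodies, and by the unit ball of the $p$-norm for
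  every $2<p<\infty$. For all other values of~$p$, disjoint unit balls
  have a bounded number of geometric permutations. The upper bound
  comes from a lemma on lines that cross given hyperplanes within given
  slabs. This lemma also yields the bound $O(\gamma n^{d-2})$ for fat
  bodies whose diameters differ by a factor of at most~$\gamma$.
\end{abstract}

\section{Introduction}

Let $\F$ be a finite family of pairwise disjoint convex bodies
in~$\R^d$, where a \emph{convex body} is a compact convex set with
non-empty interior. A line that meets all members of~$\F$ is a
\emph{line transversal} of~$\F$. Once oriented, it visits the members
in some order, and this order, taken up to reversal, is a
\emph{geometric permutation} of~$\F$.

Geometric permutations were introduced by Katchalski et
al.~\cite{klz85,kll87}, and families of translates have been a central
case from the start. In the plane, $n$ disjoint convex sets can have
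$2n-2$ geometric permutations and no more~\cite{klz85,es90}, but
disjoint translates of one convex set have at most
three~\cite{kll87,kll92}. The structure of these permutations underlies
Tverberg's proof~\cite{t89} of Gr\"unbaum's conjecture that such
translates have a line transversal as soon as every five of them do.

In higher dimensions, the published bounds for arbitrary convex sets
are $\Omega(n^{d-1})$ and $O(n^{2d-3}\log n)$~\cite{kll92,rks12}. The
maximum is $\Theta(n^{d-1})$ for balls, by Smorodinsky et
al.~\cite{sms00}, and for fat convex bodies, by Katz and
Varadarajan~\cite{kv01}. Translates of a Euclidean ball behave as in
the plane. Constant bounds were found in~\cite{ksz03,hxc04,cgn05}, and
Ha, Cheong, Goaoc, and Yang~\cite{hcgy16} showed that there are at most
two geometric permutations when $n\ge 7$. Translates of other bodies
behave differently: Asinowski and Katchalski~\cite{ak06} constructed
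$n$ disjoint translates in~$\R^3$ with $\Omega(n)$ geometric
permutations. To our knowledge, no better lower bound was known in any
dimension. The best upper bound was the $O(n^{d-1})$ that follows
from~\cite{kv01}, as every convex body has a fat affine image.

\bigskip

In this paper we close this gap in all dimensions. Let $g_K(n)$ denote
the largest number of geometric permutations of $n$ pairwise disjoint
translates of~$K$. We say that a \emph{typical} convex body has some
property if the bodies with this property include a dense $G_\delta$
set for the Hausdorff metric.

\begin{theorem}
  \label{the:main}
  Let $d\ge2$. Every convex body $K$ in~$\R^d$ satisfies
  $g_K(n)=O(n^{d-2})$, with a constant that depends only on~$d$. If $K$
  is a circular cylinder, or a typical convex body, then
  \begin{equation}
    \label{eq:lower}
    g_K(n)\ \ge\ \sum_{k=0}^{d-2}\binom{\lfloor n/2\rfloor}{k}
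    \qquad\text{for all $n\ge4$.}
  \end{equation}
  Hence the maximum number of geometric permutations of $n$ disjoint
  translates in~$\R^d$ is $\Theta(n^{d-2})$.
\end{theorem}

\noindent
The constant bound for Euclidean balls is therefore an exception. Among
the balls of the $p$-norms, the Euclidean one lies exactly at a
threshold.

\begin{theorem}
  \label{the:p}
  Let $d\ge3$, and let $U_p$ be the unit ball of the $p$-norm
  on~$\R^d$. If $2<p<\infty$, then $g_{U_p}(n)=\Theta(n^{d-2})$. If
  $1\le p\le2$ or $p=\infty$, then $g_{U_p}(n)$ is bounded independently
  of~$n$.
\end{theorem}

Our upper bound does not need the bodies to be translates. A convex
body~$A$ is \emph{$\alpha$-fat} if it contains a ball of radius
$\diam(A)/\alpha$. The \emph{size ratio} of a family is its largest
diameter divided by its smallest. From here on, the constants hidden in
asymptotic notation depend only on $d$ and~$\alpha$.

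\begin{theorem}
  \label{the:fat}
  A family of $n$ pairwise disjoint $\alpha$-fat convex bodies
  in~$\R^d$ with size ratio at most~$\gamma$ has $O(\gamma\, n^{d-2})$
  geometric permutations.
\end{theorem}

\noindent
This improves the bound of Katz and Varadarajan whenever $\gamma=o(n)$.
We will see that the factor~$\gamma$ cannot be replaced by any function
in~$o(\gamma)$.

\bigskip

The upper bounds come from a statement about lines and hyperplanes
alone. Throughout the paper we put $m=d-1$ and write a point of~$\R^d$
as $(t,x)$, with \emph{time} $t\in\R$ and \emph{position} $x\in\R^m$. A
line~$\ell$ that is not orthogonal to the time axis is the graph of a
map $\ell(t)=q+tv$. We call $v\in\R^m$ its \emph{velocity}, and we
orient~$\ell$ by increasing time.

A \emph{gate} is a pair $(h,I)$, where $h$ is an affine function
on~$\R^d$ and $I$ is a compact interval of time. The line~$\ell$
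\emph{passes} this gate if $h(t,\ell(t))$ is positive at one endpoint
of~$I$ and negative at the other. Its \emph{sign} at the gate is $+1$
if $h(t,\ell(t))$ increases with~$t$, and $-1$ otherwise. The
\emph{depth} of a list of gates is the largest number of their
intervals that have a point in common.

\begin{gatelemma}
  Consider a list of $N\ge1$ gates in~$\R^d$ of depth~$\lambda$. The
  lines that pass all these gates have at most $2^d\lambda N^{d-2}$
  distinct sign vectors.
\end{gatelemma}

\noindent
The sign of a line at a gate is the sign of an affine function of its
velocity. The sign vectors therefore correspond to some of the
$O(N^{d-1})$ cells of an arrangement of hyperplanes in~$\R^{d-1}$. This
way of counting goes back to Wenger~\cite{w90} and is also the basis
of~\cite{sms00,kv01}. The gate lemma says that only few of these cells
are used when the depth is small.

We derive the upper bounds from the gate lemma in
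Section~\ref{sec:upper}, and prove the lemma in
Section~\ref{sec:gate}. The proof combines two lines that pass a gate
with opposite signs into a curve that lies in the hyperplane of this
gate. After $d-2$ such steps we are left with curves of bounded degree
in a plane, and two of them can cross only a bounded number of times.
Rubin et al.~\cite{rks12} have earlier used convexity to move from
transversals to an intersection of separating hyperplanes, in their
analysis of ``popular vertices.'' The combinatorial bookkeeping is the
order shattering of Anstee et al.~\cite{ars02}.

In the second part of the paper we ask which bodies attain the bound.
Section~\ref{sec:lower} gives the constructions. For $d=3$ the
transversals we use for translates are rulings of a hyperbolic
paraboloid, an idea we take from Holmsen and Matou\v{s}ek~\cite{hm04}
and from Asinowski and Katchalski~\cite{ak06}. Section~\ref{sec:few}
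shows that a positive lower bound on the curvature makes the number of
geometric permutations bounded, which completes the proof of
Theorem~\ref{the:p}. As a by-product, balls with size ratio~$\gamma$
have $O(\gamma^{d-1})$ geometric permutations. The previous bound
independent of~$n$ was $O(\gamma^{\log\gamma})$, by Zhou and
Suri~\cite{zs03}.

\section{At most $O(n^{d-2})$ geometric permutations}
\label{sec:upper}

Let $\F$ be a family of $n$ pairwise disjoint $\alpha$-fat convex
bodies in~$\R^d$. We use fatness only through a standard packing
argument.

\begin{lemma}
  \label{lem:packing}
  Let $X\subset\R^d$ and $r>0$, and suppose that the $r$-neighborhood
  of~$X$ has volume~$V$. Then $X$ meets $O(V/r^d)$ members of~$\F$ of
  diameter at least~$r$.
\end{lemma}
\begin{proof}
  Shrink each such member about one of its points in~$X$ until its
  diameter is~$r$. The shrunken bodies are disjoint and lie in the
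  $r$-neighborhood of~$X$, and each contains a ball of
  radius~$r/\alpha$.
\end{proof}

The next lemma is a variant of the linear-size separation sets
of~\cite{sms00,kv01}. We need to know the pairs of bodies involved, and
not only the directions of the separating hyperplanes.

\begin{lemma}
  \label{lem:partners}
  One can assign to each $A\in\F$ a set of $O(1)$ other members, its
  \emph{partners}, so that the order induced by an oriented transversal
  is determined by how it orders each body relative to its partners.
\end{lemma}
\begin{proof}
  We use induction on~$n$, the case $n=1$ being trivial. Choose
  distinct $A,A'\in\F$ that minimize $\rho=\diam(A\cup A')$, and let
  $C$ be the convex hull of $A\cup A'$. The partners of~$A$ are the
  other members that meet~$C$. The members of $\F\setminus\{A\}$
  receive their partners by induction.

  The set $C$ has diameter~$\rho$, so by Lemma~\ref{lem:packing} it
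  meets $O(1)$ members of diameter at least~$\rho/4$. In each smaller
  member that meets~$C$, choose a point of~$C$. By the minimality
  of~$\rho$, these points have pairwise distance at least~$\rho/2$, so
  there are $O(1)$ of them. Thus $A$ has $O(1)$ partners.

  The order on $\F\setminus\{A\}$ is determined by induction. If
  $B\neq A$ is not a partner of~$A$, then a transversal meets $B$
  and~$C$ in disjoint intervals. So $B$ precedes~$A$ if and only if it
  precedes~$A'$, and the position of~$A$ is determined as well.
\end{proof}

We call a line \emph{slow} if all coordinates of its velocity~$v$ lie
in $[-1,1]$. In that case $|(1,v)|\le\sqrt d$. Every line is slow for at
least one of the $d$ ways of choosing a coordinate of~$\R^d$ as time.
Up to a factor~$d$, it is thus enough to count the orders induced by
slow transversals. We write $I_A$ for the projection of a body~$A$ on
the time axis.

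\begin{lemma}
  \label{lem:window}
  Suppose that $\F$ has a slow transversal and that its members have
  diameter at least one. Then a time interval of length $L\ge1$
  contains $I_A$ for only $O(L)$ members $A\in\F$.
\end{lemma}
\begin{proof}
  All these members meet one segment of the transversal of length at
  most $\sqrt d\,L$. Apply Lemma~\ref{lem:packing} to this segment,
  with $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:fat}]
  We scale $\F$ so that all diameters lie in $[1,\gamma]$, and we count
  the orders induced by slow transversals, assuming there is one. Let
  $B$ be a partner of~$A$. If $I_A$ and $I_B$ are disjoint, then all
  slow transversals order $A$ and~$B$ in the same way. Otherwise we
  choose an affine function~$h$ that is negative on~$A$ and positive
  on~$B$, and create the gate $(h,I_A\cup I_B)$. Every slow transversal
  passes this gate, and its sign is $+1$ exactly when it meets $A$
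  before~$B$. By Lemma~\ref{lem:partners} we create $O(n)$ gates, and
  the sign vector of a slow transversal determines its order.

  If the interval of the gate created for $A$ and its partner~$B$
  contains~$t$, then $I_A\subset[t-2\gamma,t+2\gamma]$. For a given~$t$,
  Lemma~\ref{lem:window} leaves $O(\gamma)$ choices for~$A$, and each
  has $O(1)$ partners. The depth is therefore $O(\gamma)$, and the gate
  lemma bounds the number of orders by $O(\gamma n^{d-2})$. (If no gate
  is created, there is only one order.)
\end{proof}

By John's theorem, every convex body in~$\R^d$ has an affine image that
contains a unit ball and lies in a ball of radius~$d$. This image is
$2d$-fat. Invertible affine maps preserve translates, disjointness, and
geometric permutations. The upper bound of Theorem~\ref{the:main} thus
follows from Theorem~\ref{the:fat} with $\alpha=2d$ and $\gamma=1$.

\section{Proof of the gate lemma}
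\label{sec:gate}

Let the gates be $(h_1,I_1),\dots,(h_N,I_N)$, where
\[
  h_j(t,x)=\ip{\nu_j}{x}+a_j+b_jt,\qquad \nu_j\in\R^m.
\]
If a line with velocity~$v$ passes gate~$j$, then its sign there is the
sign of $\ip{\nu_j}{v}+b_j$. We regard sign vectors as words of
length~$N$ in the letters $\pm1$, and we let $S$ be the set of words of
the lines that pass all gates. We may assume that $S$ is not empty.

For $J\subseteq\{1,\dots,N\}$, let $\mu(J)$ be the smallest element
of~$J$, with $\mu(\emptyset)=N+1$. We define a set $S_J$ of words of
length $\mu(J)-1$ recursively. First, $S_\emptyset=S$. For $j<\mu(J)$,
a word~$w$ of length $j-1$ belongs to $S_{J\cup\{j\}}$ if each of its
two extensions by one letter is a prefix of some word of~$S_J$. We call
$J$ \emph{alive} if $S_J$ contains a word (possibly the word of length
zero). Up to conventions, these are the order-shattered sets of Anstee
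et al.~\cite{ars02}, and the following count is theirs. We include the
proof.

\begin{lemma}
  \label{lem:count}
  The number of alive sets is~$|S|$.
\end{lemma}
\begin{proof}
  If $J$ is alive, the prefixes of the words of~$S_J$ form a binary
  tree with $|S_J|$ leaves. Its nodes with two children are the words
  of the sets $S_{J\cup\{j\}}$, so
  \[
    |S_J|=1+\sum_{j<\mu(J)}|S_{J\cup\{j\}}|.
  \]
  If $J$ is not alive, then neither is any set obtained from it by
  adding elements smaller than~$\mu(J)$. By induction on~$\mu(J)$, it
  follows that $|S_J|$ is the number of alive sets $J\cup J'$ with
  $J'\subseteq\{1,\dots,\mu(J)-1\}$. Now take $J=\emptyset$.
\end{proof}

\begin{lemma}
  \label{lem:independent}
  If $J$ is alive, then the vectors $\nu_j$, $j\in J$, are linearly
  independent. In particular, $|J|\le m$.
\end{lemma}
\begin{proof}
  By induction on~$|J|$, every word of~$S_J$ extends to a word of~$S$
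  with any prescribed letters at the positions in~$J$. Suppose that
  $\sum_{j\in J}\xi_j\nu_j=0$, where not all $\xi_j$ are zero. Then
  $\sum_{j\in J}\xi_j(\ip{\nu_j}{v}+b_j)$ does not depend on~$v$. But
  this sum is positive for a line whose signs agree with those of the
  non-zero~$\xi_j$, and negative for a line with the opposite signs.
\end{proof}

There are only $O(N^{m-1})$ sets of size less than~$m$, so it remains
to count the alive sets of size~$m$. For this we represent the words
of~$S_J$ by curves. Let $T_J=\R\setminus\bigcup_{j\in J}I_j$.

\begin{lemma}
  \label{lem:curves}
  Let $|J|=k$ and $w\in S_J$. There are a polynomial map
  $P\colon\R\to\R^m$ of degree at most~$2^k$ and a polynomial~$Q$ of
  degree at most $2^k-1$ without zeros in~$T_J$, such that the curve
  $c_w=P/Q$ has the following properties for all $t\in T_J$:
  \begin{enumerate}
  \item[(i)] For $i\in J$, we have $h_i(t,c_w(t))=0$.
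  \item[(ii)] For $i<\mu(J)$, the number $w_i\,h_i(t,c_w(t))$ is
    negative if $t\le\min I_i$ and positive if $t\ge\max I_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $k=0$ we take a line with word~$w$, and $Q=1$. Let now $k\ge1$,
  $j=\mu(J)$, and $J'=J\setminus\{j\}$. There are words
  $w^+,w^-\in S_{J'}$ that begin with~$w$ and whose $j$th letters are
  $+1$ and~$-1$. Let $c^\pm=P^\pm/Q^\pm$ be their curves, and put
  \[
    f^\pm(t)=h_j(t,c^\pm(t))=\frac{F^\pm(t)}{Q^\pm(t)},
    \qquad\text{where}\quad
    F^\pm=\ip{\nu_j}{P^\pm}+(a_j+b_jt)\,Q^\pm.
  \]
  The polynomials $F^\pm$ have degree at most~$2^{k-1}$. A time
  $t\in T_J$ lies in $T_{J'}$ and outside~$I_j$, so property~(ii) of
  the curves~$c^\pm$ gives $f^+(t)f^-(t)<0$. We define
  \[
    c_w=\frac{f^+c^--f^-c^+}{f^+-f^-}
       =\frac{F^+P^--F^-P^+}{F^+Q^--F^-Q^+}.
  \]
  In the last expression the numerator has degree at most~$2^k$. The
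  denominator has degree at most $2^k-1$, and it does not vanish
  on~$T_J$, as it equals $Q^+Q^-(f^+-f^-)$.

  For $t\in T_J$ we have $h_j(t,c_w(t))=0$ by construction, and
  $c_w(t)$ is a convex combination of $c^+(t)$ and~$c^-(t)$. Both of
  these points satisfy~(i) for $i\in J'$ and~(ii) for $i<j$. Since
  the~$h_i$ are affine, so does~$c_w(t)$.
\end{proof}

When $|J|=m-1$, all these curves lie in one plane. This is where we
gain a factor of~$N$.

\begin{lemma}
  \label{lem:plane}
  Let $J$ be an alive set of size $m-1$. There are at most
  $(2^m-1)\lambda$ indices $j<\mu(J)$ such that $J\cup\{j\}$ is alive
  and $I_j\subset T_J$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:independent}, the orthogonal complement of
  $\{\nu_i : i\in J\}$ in~$\R^m$ is spanned by a unit vector~$e$. By
  property~(i), any two curves $c_w$ with $w\in S_J$ differ by a
  multiple of~$e$ at each time in~$T_J$. Fix a time~$t_0$ that precedes
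  all the intervals $I_1,\dots,I_N$. The points $c_w(t_0)$ are
  collinear, so there are $u,u'\in S_J$ such that the segment from
  $c_u(t_0)$ to $c_{u'}(t_0)$ contains them all. On~$T_J$ we have
  \[
    c_u-c_{u'}=\varphi\,e,\qquad\text{where}\quad
    \varphi=\ip{c_u-c_{u'}}{e}.
  \]
  The rational function~$\varphi$ is continuous on~$T_J$, and its
  numerator has degree at most $2^{m-1}+(2^{m-1}-1)=2^m-1$.

  Let $j$ be an index as in the statement. Both letters occur at
  position~$j$ in the words of~$S_J$, so by property~(ii) the affine
  function $h_j(t_0,\cdot)$ takes both signs on our segment. It then
  has opposite signs at the two endpoints, which means that
  $u_j\ne u'_j$. By property~(ii) again,
  \[
    h_j(t,c_u(t))-h_j(t,c_{u'}(t))=\ip{\nu_j}{e}\,\varphi(t)
  \]
  is positive at one endpoint of~$I_j$ and negative at the other. Hence
  $\varphi$ is not identically zero, and it has a zero in~$I_j$. The
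  function~$\varphi$ does not depend on~$j$. It has at most $2^m-1$
  zeros, and each of them lies in at most $\lambda$ intervals.
\end{proof}

\begin{proof}[Proof of the gate lemma]
  By Lemmas~\ref{lem:count} and~\ref{lem:independent}, we have to count
  the alive sets of size at most~$m$. At most $mN^{m-1}$ sets have size
  less than~$m$.

  If two intervals intersect, then one contains the left endpoint of
  the other, so there are at most $\lambda N$ intersecting pairs.
  Therefore at most $\lambda N^{m-1}$ sets of size~$m$ contain two
  indices whose intervals intersect.

  Every other alive set of size~$m$ has the form $J\cup\{j\}$ with $J$
  and~$j$ as in Lemma~\ref{lem:plane}. There are at most
  $(2^m-1)\lambda N^{m-1}$ such sets. In total,
  \[
    |S|\le(m+2^m\lambda)\,N^{m-1}\le 2^d\lambda N^{d-2}.\qedhere
  \]
\end{proof}

\section{Families with many geometric permutations}
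\label{sec:lower}

\subsection{Translates of a body with a flat belt}

We say that a convex body $K\subset\R\times\R^m$ has a \emph{flat belt}
if for every non-zero $\nu\in\R^m$ there is a point $z(\nu)\in K$ with
two properties:
\begin{enumerate}
\item[(a)] It maximizes the function $(t,x)\mapsto\ip{\nu}{x}$ on~$K$.
\item[(b)] Whenever $q,v\in\R^m$ satisfy $\ip{\nu}{q}=0$ and
  $\ip{\nu}{v}\neq0$, the line
  \[
    \big\{\,z(\nu)+\big(t,\ \eps(q+tv)\big) : t\in\R\,\big\}
  \]
  meets the interior of~$K$ for all sufficiently small $\eps>0$.
\end{enumerate}
The threshold for~$\eps$ may depend on $\nu$, $q$, and~$v$. Translating
or scaling a body preserves a flat belt.

\begin{lemma}
  \label{lem:belt}
  The balls $U_p$ with $2<p<\infty$ and the circular cylinder
  $Z=\{(t,x) : |t|\le1,\ |x|\le1\}$ have a flat belt. If $K$ has a flat
  belt, then so does the Minkowski sum $K+L$, for every convex
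  body~$L$.
\end{lemma}
\begin{proof}
  We have $U_p=\{(t,x) : |t|^p+f(x)\le1\}$, where
  $f(x)=\sum_i|x_i|^p$ is twice continuously differentiable. Let $y$
  maximize $\ip{\nu}{\cdot}$ subject to $f\le1$, and put
  $z(\nu)=(0,y)$. Then (a) holds, $f(y)=1$, and
  $\nabla f(y)=\kappa\nu$ for some $\kappa>0$. Let $H$ be the Hessian
  of~$f$ at~$y$. Consider the point of the line in~(b) with $t=\eps M$,
  where $M\in\R$ is a constant. Since $\ip{\nu}{q}=0$ and $p>2$,
  Taylor's formula gives
  \[
    |\eps M|^p+f(y+\eps q+\eps^2Mv)
    =1+\eps^2\Big(\kappa M\ip{\nu}{v}+\tfrac12\ip{Hq}{q}\Big)+o(\eps^2).
  \]
  As $\ip{\nu}{v}\ne0$, we can choose $M$ so that the coefficient
  of~$\eps^2$ is negative. The point then lies in the interior of~$U_p$
  for all small $\eps>0$. For the cylinder we argue in the same way,
  with $f(x)=|x|^2$ and without the term~$|t|^p$.

  For $K+L$, let $z'$ maximize $\ip{\nu}{x}$ on~$L$. The point
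  $z(\nu)+z'$ satisfies~(a). It satisfies~(b) because
  $K+z'\subseteq K+L$.
\end{proof}

\begin{lemma}
  \label{lem:construction}
  Let $K$ have a flat belt, let $n\ge4$, and put
  $N=\lfloor n/2\rfloor$. There are $n$ pairwise disjoint translates
  of~$K$ and $\sum_{k=0}^{d-2}\binom Nk$ lines that meet the interiors
  of all these translates and realize distinct geometric permutations.
\end{lemma}
\begin{proof}
  We may assume that $K$ has diameter one and contains the origin in
  its interior. We identify a vector of~$\R^m$ with the polynomial
  $X(s)$ of degree less than~$m$ that has these coefficients. For
  $1\le i\le N$, put $t_i=3i$ and $\nu_i=(1,t_i,\dots,t_i^{m-1})$, so
  that $\ip{\nu_i}{X}=X(t_i)$.

  We first describe the lines. If $Y$ is a monic polynomial of degree
  $m-1$, then
  \[
    \ell_Y(t)=(t-s)\,Y(s)+s^m
  \]
  has degree less than~$m$ in~$s$. So $\ell_Y$ is a line with
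  velocity~$Y$, and
  \begin{equation}
    \label{eq:cross}
    \ip{\nu_i}{\ell_Y(t)}=t_i^{\,m}+(t-t_i)\,Y(t_i).
  \end{equation}
  We use the polynomials
  \[
    Y_G(s)=s^{m-1-|G|}\prod_{j\in G}(s-t_j-1),
    \qquad G\subseteq\{1,\dots,N\},\quad |G|\le m-1.
  \]
  The number $Y_G(t_i)$ is non-zero and has sign
  $(-1)^{|G\cap\{i,\dots,N\}|}$. These $N$ signs determine~$G$.

  We next place the bodies. Let $c_i\in\R^m$ be the constant
  polynomial~$t_i^{\,m}$. For $\eps>0$, put
  \[
    o_i=(t_i,\eps c_i),\qquad
    A_i=K+o_i-z(\nu_i),\qquad
    B_i=K+o_i-z(-\nu_i).
  \]
  If $n$ is odd, we add $K$ itself to the family. By~(a), we have
  $\ip{\nu_i}{x}\le\eps t_i^{\,m}$ on~$A_i$ and
  $\ip{\nu_i}{x}\ge\eps t_i^{\,m}$ on~$B_i$. Both bodies contain~$o_i$,
  so they lie in the slab $|t-t_i|\le1$, while $K$ lies in the slab
  $|t|\le1$. The $n$ bodies thus have disjoint interiors.

  Let $Y=Y_G$ and $q=\ell_Y(t_i)-c_i$. The line $t\mapsto\eps\ell_Y(t)$
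  consists of the points $o_i+(t,\eps(q+tY))$. Here $\ip{\nu_i}{q}=0$
  by Equation~\eqref{eq:cross}, and $\ip{\nu_i}{Y}=Y(t_i)\ne0$. By~(b),
  this line meets the interiors of $A_i$ and~$B_i$ when $\eps$ is
  small. For small~$\eps$ it also lies in the interior of~$K$ at time
  zero. There are finitely many choices of $G$ and~$i$, so one value
  of~$\eps$ works for all of them.

  We now shrink each body slightly about an interior point, using the
  same factor for all. The bodies become pairwise disjoint, and our
  lines still meet all their interiors. By Equation~\eqref{eq:cross},
  the line for~$G$ meets $A_i$ before~$B_i$ exactly when $Y_G(t_i)>0$,
  so different sets~$G$ give different orders. In all these orders
  $A_1$ precedes~$A_2$, so none is the reverse of another. Scaling the
  whole configuration turns the bodies back into translates of~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
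  The upper bound was shown in Section~\ref{sec:upper}.
  Lemmas~\ref{lem:belt} and~\ref{lem:construction} give
  Inequality~\eqref{eq:lower} for~$Z$, and hence for its affine images.

  Let $\mathcal{O}_n$ be the set of convex bodies for which the
  conclusion of Lemma~\ref{lem:construction} holds. This set is open.
  Indeed, keep the translation vectors and the lines fixed, and mark a
  point of each line in the interior of each translate. After a small
  perturbation of the body, the translates are still disjoint and the
  marked points are still interior. The set $\mathcal{O}_n$ is also
  dense, since by Lemma~\ref{lem:belt} it contains $\eta Z+L$ for every
  convex body~$L$ and every $\eta>0$. These bodies lie in
  all~$\mathcal{O}_n$ at once, so $\bigcap_{n\ge4}\mathcal{O}_n$ is a
  dense $G_\delta$ set. Its members satisfy
  Inequality~\eqref{eq:lower}.
\end{proof}

\subsection{Bodies of different sizes}

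We now show that the factor $\gamma$ in Theorem~\ref{the:fat} cannot be
replaced by~$o(\gamma)$. In the spirit of the constructions
in~\cite{klz85,kll92}, we let a few bodies take many positions among
the others.

\begin{lemma}
  \label{lem:sizes}
  For every $N\ge1$ there are $n=m(N+1)$ pairwise disjoint convex
  bodies in~$\R^d$, with fatness depending only on~$d$ and size ratio
  $\Theta(n)$, that have $\Omega(n^{d-1})$ geometric permutations.
\end{lemma}
\begin{proof}
  For $1\le k\le m$, write $\tau_k=t-4kN$. For a small $\eps>0$ and for
  $\sigma\in\{\frac12,\frac32,\dots,N-\frac12\}$, let
  \begin{align*}
    B_k&=\big\{(t,x) : |\tau_k|\le N,\ \ \|x\|_\infty\le N,\ \
         x_k\ge\eps\tau_k^2\big\},\\
    A_{k,\sigma}&=\big\{(t,x) : |\tau_k-\sigma|\le\tfrac14,\ \
         \|x\|_\infty\le1,\ \
         x_k\le\eps(2\sigma\tau_k-\sigma^2-\tfrac14)\big\}.
  \end{align*}
  Since $2\sigma\tau_k-\sigma^2\le\tau_k^2$, the bodies $B_k$
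  and~$A_{k,\sigma}$ are disjoint. All other pairs are separated in
  time. As $\eps\to0$, the bodies converge to boxes, with side lengths
  in $[N,2N]$ for~$B_k$ and in $[\frac12,2]$ for~$A_{k,\sigma}$. For
  small~$\eps$ they thus have the stated fatness and size ratio.

  For $(j_1,\dots,j_m)\in\{0,\dots,N\}^m$, consider the line with
  coordinates
  \[
    x_k=\eps(2j_k\tau_k-j_k^2)=\eps\big(\tau_k^2-(\tau_k-j_k)^2\big),
    \qquad 1\le k\le m.
  \]
  For small~$\eps$, all these lines satisfy $\|x\|_\infty\le1$ for
  $0\le t\le(4m+1)N$. Our line then meets $B_k$ at $\tau_k=j_k$. It
  meets $A_{k,\sigma}$ at $\tau_k=\sigma$, because
  $(\sigma-j_k)^2\ge\frac14$. For each~$k$, exactly $j_k$ of the bodies
  $A_{k,\sigma}$ precede~$B_k$. We obtain $(N+1)^m$ distinct orders,
  and at least half as many geometric permutations.
\end{proof}

\section{Families with few geometric permutations}
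\label{sec:few}

A convex body $K$ is \emph{$R$-convex} if, for every unit vector~$u$
and every point $z\in K$ that maximizes $\ip{u}{\cdot}$ on~$K$, the
ball with center $z-Ru$ and radius~$R$ contains~$K$. Equivalently,
\begin{equation}
  \label{eq:R}
  |y-z|^2\le2R\,\ip{u}{z-y}\qquad\text{for all $y\in K$.}
\end{equation}
Such a body has diameter at most~$2R$. A ball of radius at most~$R$ is
$R$-convex. By Blaschke's rolling theorem, so is every convex body with
a $C^2$ boundary whose principal curvatures are at least~$1/R$.

\begin{theorem}
  \label{the:round}
  A family of pairwise disjoint, $\alpha$-fat, $R$-convex bodies of
  diameter at least one in~$\R^d$ has $O(R^{d-1})$ geometric
  permutations. In particular, disjoint balls with size ratio at
  most~$\gamma$ have $O(\gamma^{d-1})$ geometric permutations.
\end{theorem}

We say that two oriented transversals \emph{switch} a pair of bodies if
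they meet them in opposite orders. As in the proofs for Euclidean
balls~\cite{sms00,ksz03,cgn05}, we show that all switched pairs are
close to each other.

\begin{lemma}
  \label{lem:switch}
  Let $\ell$ and $\ell'$ be slow lines with velocities $v$ and~$v'$
  that switch two disjoint $R$-convex bodies $A$ and~$B$. Then
  $\theta=|v-v'|$ is positive, and
  $|\ell(t)-\ell'(t)|\le18\sqrt d\,R\theta$ for all $t\in I_A$.
\end{lemma}
\begin{proof}
  We may assume that $\ell$ meets $A$ first. Choose points $a\in A$ and
  $b\in B$ on~$\ell$, and points $a'\in A$ and $b'\in B$ on~$\ell'$.
  Then
  \[
    b-a=\beta\,(1,v)\quad\text{and}\quad a'-b'=\beta'\,(1,v'),
    \qquad\text{with $\beta,\beta'>0$.}
  \]
  Let $D=\max\{|a-a'|,|b-b'|\}$. Adding the time coordinates of the two
  equations gives $\beta+\beta'\le2D$.

  Choose a unit vector~$u$ such that $\ip{u}{\cdot}$ is smaller at
  every point of~$A$ than at every point of~$B$. Then
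  $\ip{u}{(1,v)}>0>\ip{u}{(1,v')}$. These two numbers differ by at
  most~$\theta$, so $\theta>0$ and both have absolute value at
  most~$\theta$. It follows that $\ip{u}{b-a}$ and $\ip{u}{b'-a'}$ are
  at most~$2D\theta$.

  Let $z$ maximize $\ip{u}{\cdot}$ on~$A$. We have
  $\ip{u}{z-a}\le\ip{u}{b-a}\le2D\theta$, so Inequality~\eqref{eq:R}
  gives $|a-z|\le2\sqrt{RD\theta}$. The same holds for~$a'$, and hence
  $|a-a'|\le4\sqrt{RD\theta}$. Using $B$ and~$-u$, we get the same
  bound for $|b-b'|$. Thus $D\le4\sqrt{RD\theta}$, that is,
  $D\le16R\theta$.

  Let $t_a$ and $t_{a'}$ be the times of $a$ and~$a'$. By the
  Cauchy--Schwarz inequality,
  \[
    |\ell(t_a)-\ell'(t_a)|
    \le|\ell(t_a)-\ell'(t_{a'})|+|v'|\,|t_a-t_{a'}|
    \le|(1,v')|\,|a-a'|\le16\sqrt d\,R\theta.
  \]
  The interval $I_A$ has length at most~$2R$, so $\ell-\ell'$ changes
  by at most $2R\theta$ on it.
\end{proof}

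\begin{proof}[Proof of Theorem~\ref{the:round}]
  As before, it suffices to count the orders induced by slow
  transversals. Call a pair of bodies \emph{unstable} if some two slow
  transversals switch it, and let $\G$ be the family of bodies that
  belong to an unstable pair. The order of a slow transversal is
  determined by its restriction to~$\G$, and we may assume that $\G$ is
  not empty.

  Any two unstable pairs are switched simultaneously by some two slow
  transversals. Indeed, suppose that $\ell_1$ and $\ell_2$ switch the
  first pair but not the second. Some slow transversal~$\ell_3$
  disagrees with both of them on the second pair, and it disagrees with
  one of them on the first.

  Now let $A,A'\in\G$, $t\in I_A$, and $t'\in I_{A'}$. Take slow
  transversals $\ell$ and~$\ell'$ that switch both a pair
  containing~$A$ and a pair containing~$A'$. Lemma~\ref{lem:switch}
  gives
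  \[
    |t-t'|\,\theta
    =\big|(\ell(t)-\ell'(t))-(\ell(t')-\ell'(t'))\big|
    \le36\sqrt d\,R\theta,
  \]
  with $\theta>0$. The intervals $I_A$, $A\in\G$, therefore lie in one
  interval of length $36\sqrt d\,R$, and $|\G|=O(R)$ by
  Lemma~\ref{lem:window}. The size ratio of~$\G$ is at most~$2R$, so by
  Theorem~\ref{the:fat} it has $O(R\cdot R^{d-2})$ geometric
  permutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:p}]
  For $2<p<\infty$, the claim follows from Theorem~\ref{the:main} and
  Lemmas~\ref{lem:belt} and~\ref{lem:construction}.

  Let $1<p\le2$, and put $f(y)=\sum_{i=1}^d|y_i|^p$. The function
  $|s|^p-\frac12p(p-1)s^2$ is convex on $[-1,1]$, since it is
  continuously differentiable and has non-negative second derivative
  for $s\neq0$. If $z$ maximizes $\ip{u}{\cdot}$ on~$U_p$ for a unit
  vector~$u$, then $f(z)=1$ and $\nabla f(z)=\kappa u$ with
  $0<\kappa\le p\sqrt d$. For $y\in U_p$ we obtain
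  \[
    1\ge f(y)\ge1-\kappa\ip{u}{z-y}+\tfrac12p(p-1)\,|y-z|^2.
  \]
  This implies Inequality~\eqref{eq:R} with $R=\sqrt d/(p-1)$, and
  Theorem~\ref{the:round} applies.

  For $p=1$ and $p=\infty$, the ball is a polytope~$K$. If $K+a$ and
  $K+b$ are disjoint, then $b-a\notin K-K$, so the two translates are
  strictly separated by a hyperplane parallel to a facet of $K-K$. The
  order induced by a transversal is thus determined by the signs of the
  inner products of its direction with the facet normals of~$K-K$. The
  number of possibilities does not depend on~$n$.
\end{proof}

\section{Concluding remarks}

Every integer exponent between $0$ and $d-2$ occurs for some fixed
body. For $1\le k\le d-1$, let $K$ be the product of a $k$-dimensional
Euclidean ball and a $(d-k)$-dimensional cube. Then
$g_K(n)=\Theta(n^{k-1})$. For the lower bound, take the cylinders of
Theorem~\ref{the:main} in~$\R^{k+1}$ and multiply them by a cube. For
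the upper bound, note that two disjoint translates of~$K$ are strictly
separated by a hyperplane whose normal lies in the factor~$\R^k$ or is
one of the other $d-k$ coordinate vectors. By
Lemma~\ref{lem:partners} only $O(n)$ such hyperplanes are needed, and
$O(n)$ linear forms on~$\R^k$ have $O(n^{k-1})$ sign vectors.

We do not know whether $g_K(n)$ grows like an integer power of~$n$ for
every semi-algebraic convex body~$K$. We also lack a characterization
of the bodies for which $g_K$ is bounded.

\medskip

The bound of Theorem~\ref{the:fat} is tight for $\gamma=O(1)$ and for
$\gamma=\Theta(n)$. We leave open whether it is tight in between, and
whether the exponent $d-1$ in the bound of Theorem~\ref{the:round} can
be lowered for Euclidean balls.

\begin{thebibliography}{99}

\bibitem{ars02} R.~P. Anstee, L.~R\'onyai, and A.~Sali. Shattering
  news. \emph{Graphs Combin.} 18 (2002), 59--73.

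\bibitem{ak06} A.~Asinowski and M.~Katchalski. The maximal number of
  geometric permutations for $n$ disjoint translates of a convex set in
  $\R^3$ is $\Omega(n)$. \emph{Discrete Comput. Geom.} 35 (2006),
  473--480.

\bibitem{cgn05} O.~Cheong, X.~Goaoc, and H.-S. Na. Geometric
  permutations of disjoint unit spheres. \emph{Comput. Geom.} 30
  (2005), 253--270.

\bibitem{es90} H.~Edelsbrunner and M.~Sharir. The maximum number of
  ways to stab $n$ convex nonintersecting sets in the plane is $2n-2$.
  \emph{Discrete Comput. Geom.} 5 (1990), 35--42.

\bibitem{hcgy16} J.-S. Ha, O.~Cheong, X.~Goaoc, and J.~Yang. Geometric
  permutations of non-overlapping unit balls revisited. \emph{Comput.
    Geom.} 53 (2016), 36--50. arXiv:1407.0795.

\bibitem{hm04} A.~Holmsen and J.~Matou\v{s}ek. No Helly theorem for
  stabbing translates by lines in $\R^3$. \emph{Discrete Comput. Geom.}
  31 (2004), 405--410.

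\bibitem{hxc04} Y.~Huang, J.~Xu, and D.~Z. Chen. Geometric permutations
  of higher dimensional spheres. \emph{Comput. Geom.} 29 (2004),
  47--60.

\bibitem{kll87} M.~Katchalski, T.~Lewis, and A.~Liu. Geometric
  permutations of disjoint translates of convex sets. \emph{Discrete
    Math.} 65 (1987), 249--259.

\bibitem{kll92} M.~Katchalski, T.~Lewis, and A.~Liu. The different ways
  of stabbing disjoint convex sets. \emph{Discrete Comput. Geom.} 7
  (1992), 197--206.

\bibitem{klz85} M.~Katchalski, T.~Lewis, and J.~Zaks. Geometric
  permutations for convex sets. \emph{Discrete Math.} 54 (1985),
  271--284.

\bibitem{ksz03} M.~Katchalski, S.~Suri, and Y.~Zhou. A constant bound
  for geometric permutations of disjoint unit balls. \emph{Discrete
    Comput. Geom.} 29 (2003), 161--173.

\bibitem{kv01} M.~J. Katz and K.~R. Varadarajan. A tight bound on the
  number of geometric permutations of convex fat objects in $\R^d$.
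  \emph{Discrete Comput. Geom.} 26 (2001), 543--548.

\bibitem{rks12} N.~Rubin, H.~Kaplan, and M.~Sharir. Improved bounds for
  geometric permutations. \emph{SIAM J. Comput.} 41 (2012), 367--390.

\bibitem{sms00} S.~Smorodinsky, J.~S.~B. Mitchell, and M.~Sharir. Sharp
  bounds on geometric permutations of pairwise disjoint balls in
  $\R^d$. \emph{Discrete Comput. Geom.} 23 (2000), 247--259.

\bibitem{t89} H.~Tverberg. Proof of Gr\"unbaum's conjecture on common
  transversals for translates. \emph{Discrete Comput. Geom.} 4 (1989),
  191--203.

\bibitem{w90} R.~Wenger. Upper bounds on geometric permutations for
  convex sets. \emph{Discrete Comput. Geom.} 5 (1990), 27--33.

\bibitem{zs03} Y.~Zhou and S.~Suri. Geometric permutations of balls
  with bounded size disparity. \emph{Comput. Geom.} 26 (2003), 3--20.

\end{thebibliography}

\end{document}
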